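\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\wdt}{\mathit{wdt}}
\newcommand{\ov}{\mathit{ov}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\up}{{\uparrow}}

\title{The Minimum Uncovering Branching problem parameterized by width:\\ a tight fixed-parameter algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Minimum Uncovering Branching problem models the reconstruction of a perfect phylogeny from mixed tumor samples. Its input is an $m\times n$ binary matrix whose columns, viewed as sets, are ordered by inclusion. Baghirova, Galby, and Milani\v{c} solved the problem in time $n^{\Oh(k^2)}+\Oh(n^2m)$, where $k$ is the width of this order, and asked whether it is fixed-parameter tractable with respect to $k$. We show that it is, by giving a deterministic algorithm with running time $2^{\Oh(k\log k)}mn$. For every fixed width, this is linear in the size of the input. More precisely, the running time is $k^{\Oh(d+1)}mn$, where $d$ is the width minus the number of maximal elements. We also show that the dependence on the width is optimal: an algorithm with running time $2^{o(k\log k)}(mn)^{\Oh(1)}$ would imply $\mathsf{FPT}=\mathsf{W[1]}$. Finally, the problem is $\mathsf{W[1]}$-hard with respect to $d$ alone, and it has no polynomial kernel with respect to $k$ unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$.

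\bigskip
\noindent{\bf Keywords:} perfect phylogeny, branching, partially ordered set, width, fixed-parameter tractability

\bigskip
\noindent{\bf MSC (2020):} 05C85, 68Q27, 05C20, 06A07, 92D10
\end{abstract}

\section{Introduction}

This paper determines the parameterized complexity of the \textsc{Minimum Uncovering Branching} (MUB) problem with respect to the width of the input. The problem is due to Hujdurovi\'c, Husi\'c, Milani\v{c}, Rizzi, and Tomescu~\cite{HHMRT}. The columns of a binary matrix $M$ are regarded as sets of rows, and each set may choose one of its proper supersets in the family as its parent. An element of a set is uncovered if it belongs to none of the children of that set, and the total number of uncovered elements is to be minimized. Formal definitions are given in Section~\ref{sec:prelim}.

\subsection*{Motivation: tumor phylogenies}

Suppose that the rows of $M$ are samples of a tumor and that the columns record which mutations were observed in each sample. If every mutation arises once and is never lost, then the cell types in the tumor are related by a tree called a \emph{perfect phylogeny}. A sample usually contains several cell types, so $M$ itself need not fit any such tree. Hajirasouliha and Raphael~\cite{HR} proposed to express each row as the bitwise OR of several new rows, so that the new matrix fits a perfect phylogeny and has as few rows as possible. This is known as the \textsc{Minimum Conflict-free Row Split} problem~\cite{HKMRT}. It has the same optimal value as the MUB problem, and solutions can be translated in both directions in polynomial time~\cite[Theorem~2.1]{HHMRT}. The branching formulation is the basis of the phylogeny reconstruction method MIPUP~\cite{MIPUP}.

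\subsection*{State of the art}

The MUB problem is $\mathsf{NP}$-hard~\cite{HKMRT}, and it is $\mathsf{APX}$-hard even when the inclusion order has height two~\cite{HHMRT}. Sheu and Wang~\cite{SW} gave fixed-parameter algorithms with respect to the number of columns and with respect to the cost of an optimal row split. Neither of these parameters is bounded by a function of the width.

Let $M$ have $m$ rows and $n$ columns, and let its inclusion order have width $k$ and $q$ maximal elements. A $k$-approximation algorithm was given in~\cite{HHMRT}. The work closest to ours is that of Baghirova, Galby, and Milani\v{c}~\cite{BGM}. They proved that the problem is solvable in polynomial time if $q=k$ \cite[Theorem~4.2]{BGM} and, as their main result, that it is always solvable in time
\[
\Oh\big(n^{k(k+1)}\,(k^4+n^{2+o(1)})+n^2m\big)
\]
\cite[Theorem~4.8]{BGM}. Their algorithm tries all choices for the vertices with several children and for the children of these vertices, and it completes each choice by a bipartite matching. A more careful count reduces the exponent to $\Oh(k)$, but the enumeration does not give an exponent independent of $k$. They left open whether the problem is fixed-parameter tractable with respect to $k$. We are not aware of any later progress on this question.

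\subsection*{Our results}

We answer the question affirmatively. Let $d=k-q$. Our main result (Theorem~\ref{thm:main}) is that an optimal branching can be computed deterministically in time
\[
\Oh\big(4^d\,k^{6d+3}\,mn\big),\qquad\text{and hence in time}\qquad 2^{\Oh(k\log k)}\,mn .
\]
The problem is therefore solvable in linear time for every fixed width. It is solvable in polynomial time whenever $d\log k=\Oh(\log(mn))$. This condition covers both polynomial cases of~\cite{BGM}, and also all instances of width $\Oh(\log n/\log\log n)$.

We complement the algorithm with three hardness results. Unless $\mathsf{FPT}=\mathsf{W[1]}$, the factor $2^{\Oh(k\log k)}$ cannot be replaced by $2^{o(k\log k)}$, even at the price of a larger polynomial factor (Theorem~\ref{thm:tight}). Unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$, there is no polynomial kernel with respect to $k$ (Theorem~\ref{thm:kernel}). With respect to $d$ alone, the problem is $\mathsf{W[1]}$-hard (Theorem~\ref{thm:d}).

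Two ideas of the algorithm come from~\cite{BGM}: some optimal branching has only $k$ leaves, and its cost is determined by its in-stars, the remaining arcs forming a matching. The new ingredient is an exchange lemma (Lemma~\ref{lem:rotation}). Together with the Dulmage--Mendelsohn decomposition~\cite{DM}, it produces at every stage a list of at most $k^2$ vertices, one of which is a not yet discovered child in an in-star. The enumeration can thus be replaced by a search tree of depth at most $2d$.

For the tight lower bound, we show that an optimal branching can be made to encode a permutation of $\Theta(k)$ objects. The use of permutation problems for bounds of this form was developed by Lokshtanov, Marx, and Saurabh~\cite{LMS}, under the Exponential Time Hypothesis. To work under the weaker assumption $\mathsf{FPT}\neq\mathsf{W[1]}$, we use the known device of reducing \textsc{Clique} to instances whose parameter is at most logarithmic in the size of the graph when the clique size is fixed; see~\cite{W1} for recent applications.

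\subsection*{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation and reformulates the objective function. Section~\ref{sec:structure} studies the structure of optimal branchings, and Section~\ref{sec:algorithm} turns this structure into the algorithm. The hardness results are proved in Section~\ref{sec:hardness}. Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

We write $[p]=\{1,\dots,p\}$ and $x^+=\max\{x,0\}$, and we use $\subset$ for proper inclusion. In a partially ordered set (poset), a \emph{chain} is a set of pairwise comparable elements and an \emph{antichain} is a set of pairwise incomparable elements. The \emph{width} is the largest size of an antichain. By Dilworth's theorem~\cite{Dilworth}, it is also the smallest number of chains that cover the poset. For a subset $K$ of a poset, $\min K$ and $\max K$ are the sets of minimal and maximal elements of $K$; both are antichains. We use the following algorithm for directed acyclic graphs (DAGs).

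\begin{theorem}[C\'aceres, Cairo, Mumey, Rizzi, and Tomescu~\cite{CCMRT}]\label{thm:mpc}
Given a DAG $(V,A)$, a smallest set of directed paths covering $V$ can be computed in time $\Oh(k^3|V|+|A|)$, where $k$ is the number of paths in such a set.
\end{theorem}

We refer to~\cite{Cygan} for parameterized complexity, and in particular for the $\mathsf{W[1]}$-hardness of \textsc{Clique} and \textsc{Multicolored Independent Set} with respect to the solution size. As is customary, a running time of $2^{o(k\log k)}$ means $\Oh(2^{k\log k/\theta(k)})$ for some computable, positive, nondecreasing, and unbounded function $\theta$.

\subsection*{The MUB problem}

Let $M\in\{0,1\}^{m\times n}$ with $m,n\ge1$. The \emph{support} of a column is the set of rows in which it has a $1$. Let $V$ be the set of supports of the columns, ordered by inclusion. The \emph{containment digraph} $D_M$ has vertex set $V$ and an arc $(u,v)$ whenever $u\subset v$. Throughout the paper, $k=\wdt(M)$ is the width of $V$, and
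\[
q=|\max V|,\qquad d=k-q,\qquad T=V\setminus\max V .
\]
We have $0\le d\le k-1$. A chain has at most $m+1$ vertices, so $|V|\le k(m+1)$. Since also $|V|\le n$, we get
\begin{equation}\label{eq:size}
|V|^2\le 2kmn .
\end{equation}

A \emph{branching} is a set $B$ of arcs of $D_M$ in which no two arcs have the same tail. If $(u,v)\in B$, then $v=B(u)$ is the \emph{parent} of $u$, and $u$ is a \emph{child} of $v$. The set of children of $v$ is denoted by $N_B^-(v)$. Distinct vertices with the same parent are \emph{siblings}. A \emph{leaf} is a vertex without children, and a \emph{center} is a vertex with at least two children. The arcs entering a center form an \emph{in-star}. To \emph{move} $u$ to $v$ means to replace the arc of $B$ leaving $u$ by $(u,v)$.

Starting at a leaf and following parents as long as possible gives a \emph{leaf path}. The leaf paths are chains, and they contain all vertices and all arcs of $B$. Hence \emph{every branching has at least $k$ leaves}.

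A pair $(r,v)$ with $r\in v\in V$ is \emph{uncovered} if no child of $v$ contains $r$. Let $U(B)$ be the set of uncovered pairs, and let $\beta(M)$ be the minimum of $|U(B)|$ over all branchings $B$. A branching that attains the minimum is \emph{optimal}.

\medskip
\noindent\rule[0.5ex]{\linewidth}{1pt}
{\sc Minimum Uncovering Branching (MUB):}\\
{\em Input:}\quad A binary matrix $M$.\\
{\em Task:}\quad\ Compute $\beta(M)$.\\
\rule[0.5ex]{\linewidth}{1pt}
\medskip

In the decision version, an integer is given as well, and the question is whether $\beta(M)$ is at most this integer.

A branching is \emph{maximal} if every vertex of $T$ has a parent. Adding an arc creates no new uncovered pair, so some maximal branching is optimal. Define the \emph{overlap} of a set $S\subseteq V$ and of a branching $B$ by
\[
\ov(S)=\sum_{u\in S}|u|-\Big|\bigcup_{u\in S}u\Big|=\sum_{\text{rows }r}\big(|\{u\in S\colon r\in u\}|-1\big)^+,
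\qquad
\ov(B)=\sum_{v\in V}\ov(N_B^-(v)).
\]
Only centers contribute to $\ov(B)$. The second expression for $\ov(S)$ shows that it does not increase if members of $S$ are deleted or replaced by subsets of themselves. In a maximal branching $B$, each vertex of $T$ is a child of exactly one vertex. Therefore
\begin{equation}\label{eq:cost}
|U(B)|=\sum_{v\in V}|v|-\sum_{v\in V}\Big|\bigcup_{u\in N_B^-(v)}u\Big|=\sum_{v\in\max V}|v|+\ov(B).
\end{equation}
An identity of this kind appears in the proof of~\cite[Lemma~4.6]{BGM}. By~\eqref{eq:cost}, solving the MUB problem amounts to minimizing the overlap over all maximal branchings.

\section{The structure of optimal branchings}\label{sec:structure}

In this section and the next, $P$ is a fixed partition of $V$ into $k$ chains. Let $H$ be the set of vertices that are not the smallest vertex of their chain. For $h\in H$, let $h^-$ be the predecessor of $h$ on its chain, and let $B^P=\{(h^-,h)\colon h\in H\}$. Note that
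\[
|T|-|H|=(|V|-q)-(|V|-k)=d .
\]
We call a branching \emph{tight} if it is maximal and its set of leaves is $V\setminus H$. Equivalently, it maps $T$ onto $H$.

That some optimal branching has $k$ leaves was shown in~\cite[Lemmas~4.3--4.5]{BGM}. We need a version in which the leaves are prescribed. It has a short proof in the style of the Mendelsohn--Dulmage theorem~\cite{MD}.

\begin{lemma}\label{lem:tight}
Some tight branching is optimal.
\end{lemma}

\begin{proof}
Among the optimal maximal branchings, choose $B$ so that $|B\cap B^P|$ is as large as possible. Suppose that some $h\in H$ is a leaf, and move $h^-$ to $h$. Then $h$ has a single child and the former parent of $h^-$ loses a child, so the overlap does not increase. The added arc is in $B^P$ and the removed arc is not, which contradicts the choice of $B$. Thus all leaves lie in $V\setminus H$. This set has $k$ elements and $B$ has at least $k$ leaves, so $B$ is tight.
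\end{proof}

For a tight branching $B$, let $X_B$ be the set of vertices that have a sibling, that is, the set of children of centers. Since $\sum_{h\in H}(|N^-_B(h)|-1)=d$, there are at most $d$ centers. Define
\[
\Phi_1(B)=\sum_{h\in H}|N_B^-(h)|\cdot|h|,\qquad \Phi_2(B)=\sum_{x\in X_B}|x| .
\]
A \emph{canonical} branching is an optimal tight branching for which the pair $(\Phi_1,\Phi_2)$ is lexicographically smallest among all optimal tight branchings. A canonical branching exists by Lemma~\ref{lem:tight}.

We first show that the children of a center leave few possibilities for the center itself. An \emph{upper bound} of a nonempty set $S\subseteq V$ is a vertex that properly contains every member of $S$. Let $\Delta(S)$ consist of the $d$ smallest upper bounds of $S$ on each chain of $P$; if a chain has fewer than $d$ upper bounds, we take all of them. Thus $|\Delta(S)|\le kd$.

\begin{lemma}\label{lem:star}
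Let $c$ be a center of a canonical branching $B$, and let $S=N_B^-(c)$. Then
\begin{itemize}
\item[(i)] $S$ is an antichain, and
\item[(ii)] $c\in\Delta(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
Every vertex $v$ that properly contains some $y\in S$ belongs to $H$. Indeed, otherwise $v$ is a leaf, and moving $y$ to $v$ gives a branching with $k-1$ leaves.

To prove (i), suppose that $y\subset x$ for some $x,y\in S$, and move $y$ to $x$. Since $x\in H$ and $c$ keeps the child $x$, the new branching is tight. The union of the children of $c$ is unchanged, and the union of the children of $x$ does not shrink. So the new branching is optimal. However, $\Phi_1$ has decreased by $|c|-|x|>0$, a contradiction.

To prove (ii), we show that every upper bound $c'$ of $S$ with $c'\subset c$ is a center. This suffices, because there are at most $d-1$ centers other than $c$. Suppose that $c'$ is not a center. Since $c'\in H$, it has exactly one child $u$, and $u\subset c'\subset c$. Move $u$ to $c$, and move all members of $S$ to $c'$. The vertices $c$ and $c'$ have merely exchanged their sets of children, so the new branching is tight and has the same overlap. However, $\Phi_1$ has decreased by $(|S|-1)(|c|-|c'|)>0$, a contradiction.
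\end{proof}

It remains to locate the children of the centers. The \emph{exchange digraph} $E_B$ of a tight branching $B$ has vertex set $T$, and it has an arc $(u,v)$ whenever $u\ne v$ and $u\subset B(v)$. Such an arc says that $u$ could take the place of $v$ as a child of $B(v)$. The next lemma is the main step of the paper.

\begin{lemma}\label{lem:rotation}
Let $B$ be a canonical branching, and let $K\subseteq T$ be nonempty. Suppose that every vertex of $K$ is reachable in the induced subgraph $E_B[K]$ from some vertex of $K\cap X_B$. Then $\min K$ contains a vertex of $X_B$.
\end{lemma}

\begin{proof}
Suppose not. We define a map $f\colon K\to K$ as follows.
\begin{itemize}
\item If $v\in K\cap X_B$, then $v\notin\min K$. Let $f(v)$ be a vertex of $K$ with $f(v)\subset v$.
\item If $v\in K\setminus X_B$, let $f(v)$ be the predecessor of $v$ on a shortest path in $E_B[K]$ from $K\cap X_B$ to $v$.
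\end{itemize}
In both cases $f(v)\subset B(v)$. Since $K$ is finite and nonempty, $f$ has a cycle; let $Z$ be its vertex set. Applying $f$ to a vertex outside $X_B$ decreases the distance from $K\cap X_B$. Hence $Z$ contains a vertex of $X_B$.

Let $g$ be the permutation of $T$ that agrees with $f$ on $Z$ and fixes all other vertices. Then $g(v)\subset B(v)$ for all $v\in T$, so
\[
B'=\{(g(v),B(v))\colon v\in T\}
\]
is a maximal branching. Moreover, $N^-_{B'}(h)=g(N^-_B(h))$ for every vertex $h$. In particular, each vertex has the same number of children in $B'$ as in $B$. It follows that $B'$ is tight and has the same centers as $B$, that $\Phi_1(B')=\Phi_1(B)$, and that $X_{B'}=g(X_B)$.

For every $x\in X_B$ we have $g(x)\subseteq x$, and the inclusion is proper if $x\in Z$. Thus the children of each center have been replaced by subsets of themselves, which gives $\ov(B')\le\ov(B)$. So $B'$ is optimal. Since $Z\cap X_B\ne\emptyset$, we also have $\Phi_2(B')<\Phi_2(B)$. This contradicts the assumption that $B$ is canonical.
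\end{proof}

\section{A fixed-parameter algorithm}\label{sec:algorithm}

We begin with an outline. The algorithm discovers the vertices of $X_B$ one at a time, for an unknown canonical branching $B$. A discovered vertex waits in a set $Y$ until all its siblings have been discovered. At that point, the common parent is chosen by means of Lemma~\ref{lem:star}, and the completed in-star is stored in a set $F$ of arcs. To discover a new vertex, we apply Lemma~\ref{lem:rotation}. The difficulty is that the hypothesis of that lemma refers to $B$, so we need sets $K$ that satisfy it and can be computed without knowing $B$. Matching theory provides such sets.

A \emph{partial solution} is a pair $(F,Y)$, where $F$ is a branching all of whose arcs have their heads in $H$, and $Y\subseteq T$ contains no tail of an arc of $F$. We associate with it the sets
\[
T'=\{u\in T\setminus Y\colon u\text{ has no parent in }F\},\qquad
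H'=\{h\in H\colon h\text{ has no child in }F\},
\]
and the \emph{excess} $e=|T'|-|H'|$. The \emph{residual graph} is the bipartite graph on disjoint copies of $T'$ and $H'$ in which $u\in T'$ is adjacent to $h\in H'$ if and only if $u\subset h$. We view a matching $\mu$ of this graph as a set of arcs $(u,\mu(u))$ of $D_M$. The partial solution is \emph{feasible} if some matching covers $H'$; in that case $e\ge0$. It is \emph{final} if it is feasible, $e=0$, and $Y=\emptyset$.

A tight branching $B$ \emph{extends} $(F,Y)$ if
\begin{itemize}
\item $F$ is a union of in-stars of $B$, and
\item every vertex of $Y$ has, with respect to $B$, a sibling in $T'$.
\end{itemize}
In this case $B$ maps $T'$ onto $H'$. Indeed, the first condition shows that the parent of a vertex of $T'$ lies in $H'$, and that all children of a vertex $h\in H'$ lie in $T'\cup Y$. Since $h$ has a child, the second condition shows that it has one in $T'$. In particular, $(F,Y)$ is feasible.

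For a matching $\mu$ that covers $H'$, let $E_\mu$ be the digraph on $T'$ that has an arc $(u,v)$ whenever $u\ne v$, the vertex $v$ is matched, and $u\subset\mu(v)$. If $\mu\subseteq B$, then $E_\mu$ is a subgraph of $E_B$. The following facts are part of the Dulmage--Mendelsohn decomposition~\cite{DM}. We include the short proof.

\begin{lemma}\label{lem:DM}
Let $(F,Y)$ be feasible, and let $\mu$ be a matching that covers $H'$.
\begin{itemize}
\item[(i)] The set of vertices reachable in $E_\mu$ from the unmatched vertices of $T'$ does not depend on~$\mu$.
\item[(ii)] If $e=0$, then neither the strong components $K$ of $E_\mu$ nor their images $\mu(K)$ depend on~$\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
For $Z\subseteq T'$, let $N(Z)\subseteq H'$ be its neighborhood in the residual graph, and let $\mu(Z)$ be the set of partners of its matched vertices. Then $|N(Z)|\ge|\mu(Z)|\ge|Z|-e$. Call $Z$ \emph{closed} if $|N(Z)|=|Z|-e$. This notion does not depend on $\mu$. On the other hand, $Z$ is closed exactly if it contains all $e$ unmatched vertices and $N(Z)=\mu(Z)$. Since $\mu$ covers $H'$, the last equality says that no arc of $E_\mu$ leaves $Z$.

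The set in (i) is therefore the smallest closed set. If $e=0$, then two vertices lie in the same strong component if and only if they belong to the same closed sets. If $Z$ is the smallest closed set containing a strong component $K$, then $Z\setminus K$ is closed as well, and $\mu(K)=N(Z)\setminus N(Z\setminus K)$. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:candidates}
Let $(F,Y)$ be feasible but not final. Given $D_M$ and a matching $\mu$ that covers $H'$, one can compute in time $\Oh(|V|^2)$ a set $Q\subseteq T'$ such that
\begin{itemize}
\item[(i)] $|Q|\le k$ if $e>0$, and $|Q|\le k^2$ if $e=0$, and
\item[(ii)] $Q\cap X_B\ne\emptyset$ for every canonical branching $B$ that extends $(F,Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Case 1: $e>0$.} Let $K$ be the set of vertices reachable in $E_\mu$ from the unmatched vertices of $T'$, and let $Q=\min K$. The set $K$ is nonempty. Since $Q$ is an antichain, $|Q|\le k$.

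Let $B$ be a canonical branching that extends $(F,Y)$. Choosing for each $h\in H'$ one of its children in $T'$ gives a matching $\mu_B\subseteq B$ that covers $H'$. A vertex of $T'$ that is not matched by $\mu_B$ is a sibling of a chosen vertex, and so it belongs to $X_B$. By Lemma~\ref{lem:DM}(i), $K$ is also the set of vertices reachable in $E_{\mu_B}$ from the vertices not matched by $\mu_B$. The paths witnessing this stay inside $K$ and are paths of $E_B$. Hence Lemma~\ref{lem:rotation} applies to $K$ and gives (ii).

\medskip
\emph{Case 2: $e=0$.} Now $\mu$ is a perfect matching and $Y\ne\emptyset$. Fix any $y\in Y$, and let $W=\{v\in V\colon y\subset v\}$. No arc of $D_M$ leaves $W$. Say that an arc $(u,v)$ \emph{enters} $W$ if $u\notin W$ and $v\in W$. Call a strong component of $E_\mu$ \emph{active} if it contains the tail of an arc of $\mu$ that enters $W$. Let $Q$ be the union of the sets $\min K$ over all active components $K$.

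The set $F\cup\mu$ is a branching in which the vertices with children are exactly those of $H$. So it has $k$ leaves. Each of its $k$ leaf paths enters $W$ at most once. Hence at most $k$ arcs of $\mu$ enter $W$, there are at most $k$ active components, and $|Q|\le k^2$.

Let $B$ be a canonical branching that extends $(F,Y)$. Since $e=0$, the arcs of $B$ with tails in $T'$ form a perfect matching $\mu_B$ of the residual graph. Let $x\in T'$ be a sibling of $y$. Then $x\in X_B$ and $B(x)=B(y)\in W$, while $x\notin W$ by Lemma~\ref{lem:star}(i). Thus the arc $(x,\mu_B(x))$ enters $W$.

Let $K$ be the strong component of $E_{\mu_B}$ that contains $x$. By Lemma~\ref{lem:DM}(ii), $K$ is a strong component of $E_\mu$, and $\mu(K)=\mu_B(K)$. Because no arc leaves $W$, the number of arcs of $\mu$ that have their tail in $K$ and enter $W$ equals
\[
|\mu(K)\cap W|-|K\cap W| .
\]
The same formula holds for $\mu_B$, with the same value, and for $\mu_B$ this value is positive. So $K$ is active. Every vertex of $K$ is reachable from $x$ in $E_{\mu_B}[K]$, and hence in $E_B[K]$. By Lemma~\ref{lem:rotation}, the set $\min K\subseteq Q$ contains a vertex of $X_B$.

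\medskip
In both cases, the construction of $Q$ consists of a graph search or a computation of strong components, followed by comparisons of pairs of vertices. This takes time $\Oh(|V|^2)$.
\end{proof}

Computing $D_M$ from its definition takes time $\Oh(n^2m)$. To obtain a running time that is linear in the size of $M$, we need a faster method.

\begin{lemma}\label{lem:preprocess}
The adjacency matrix of $D_M$ and a partition of $V$ into $k$ chains can be computed from $M$ in time $\Oh(k^3mn)$.
\end{lemma}

\begin{proof}
Using radix sort, we remove duplicate columns and order $V$ by nonincreasing cardinality in time $\Oh(mn)$. We then insert the vertices in this order. Let $V_0$ be the set of vertices inserted so far. We maintain the adjacency matrix of $D_M[V_0]$ and, for every row $r$, the list $L_r=\max\{u\in V_0\colon r\notin u\}$. Each list is an antichain, so it has at most $k$ members.

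Let $v$ be the next vertex. No vertex of $V_0$ is a subset of $v$. A vertex $u\in V_0$ fails to contain $v$ if and only if it misses some row $r\in v$, that is, if and only if it is a subset of some member of $L=\bigcup_{r\in v}L_r$. We mark the members of $L$ in time $\Oh(km)$. Next we compute $\max L$ by scanning $V_0$ in order and keeping each marked vertex that is not a subset of a vertex already kept. At most $k$ vertices are kept, so this takes time $\Oh(k|V|)$. Comparing every $u\in V_0$ with the members of $\max L$ gives all arcs leaving $v$, again in time $\Oh(k|V|)$. Finally, for each row $r\notin v$, we append $v$ to $L_r$ unless it is a subset of a member of $L_r$. This takes time $\Oh(km)$.

By~\eqref{eq:size}, all insertions together take time $\Oh(k|V|(m+|V|))=\Oh(k^2mn)$. Theorem~\ref{thm:mpc} then gives $k$ paths that cover $V$ in time $\Oh(k^3|V|+|V|^2)$. Keeping each vertex in only one of these paths yields the partition.
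\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
Let $M\in\{0,1\}^{m\times n}$ have width $k$, let $q$ be the number of maximal elements of its inclusion order, and let $d=k-q$. Then $\beta(M)$ and an optimal branching of $D_M$ can be computed deterministically in time $\Oh(4^d\,k^{6d+3}\,mn)$. In particular, the MUB problem is solvable in time $2^{\Oh(k\log k)}mn$.
\end{theorem}

\begin{proof}
We compute $D_M$ and $P$ by Lemma~\ref{lem:preprocess} and call the following procedure on $(\emptyset,\emptyset)$. Among the branchings that it records, we output one with the smallest overlap. The value $\beta(M)$ is then obtained from~\eqref{eq:cost}.

\medskip
\noindent\textbf{Algorithm} $\textsc{Search}(F,Y)$
\begin{itemize}
\item[1.] Find a matching $\mu$ of the residual graph that covers $H'$. If there is none, return.
\item[2.] If $(F,Y)$ is final, record $F\cup\mu$ and return.
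\item[3.] Compute the set $Q$ of Lemma~\ref{lem:candidates}. For every $x\in Q$ do:
\begin{itemize}
\item[3.1] If $e>0$, call $\textsc{Search}(F,\,Y\cup\{x\})$.
\item[3.2] For every nonempty $S\subseteq Y$ and every $c\in\Delta(S\cup\{x\})\cap H'$, call
\[
\textsc{Search}\big(F\cup\{(u,c)\colon u\in S\cup\{x\}\},\ Y\setminus S\big).
\]
\end{itemize}
\end{itemize}

\noindent\textbf{Correctness.}
The argument of every call is a partial solution. Initially $e=d$ and $Y=\emptyset$. A call in Step~3.1 decreases $e$ by one and adds one vertex to $Y$. A call in Step~3.2 leaves $e$ unchanged and removes at least one vertex from $Y$. So a sequence of nested calls contains at most $d$ calls of each of these two types. In particular, the procedure terminates, and $|Y|\le d$ throughout.

Every recorded set is a maximal branching. It remains to show that an optimal one is recorded. Fix a canonical branching $B$. It extends $(\emptyset,\emptyset)$. Consider any call whose argument $(F,Y)$ is extended by $B$. Then $(F,Y)$ is feasible, so the call does not return in Step~1.

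Suppose that $(F,Y)$ is not final. We show that $B$ extends the argument of one of the recursive calls. By Lemma~\ref{lem:candidates}, there is a vertex $x\in Q\cap X_B$. There are two possibilities.
\begin{itemize}
\item The vertex $x$ has a sibling $x'\in T'$. Then $B$ maps $T'$ onto $H'$ but not injectively, so $e>0$, and the call in Step~3.1 is made. The vertex $x'$ is a sibling of $x$ and of every vertex of $Y$ that is a sibling of $x$. All other vertices of $Y$ keep their siblings in $T'$. Hence $B$ extends $(F,Y\cup\{x\})$.
\item The vertex $x$ has no sibling in $T'$. Its parent $c=B(x)$ lies in $H'$, so the siblings of $x$ form a nonempty set $S\subseteq Y$. By Lemma~\ref{lem:star}(ii), $c\in\Delta(S\cup\{x\})$. Thus Step~3.2 makes a call in which the in-star of $B$ at $c$ is added to $F$. No vertex of $Y\setminus S$ is a sibling of $x$, so each of them keeps its sibling in $T'$. Hence $B$ extends the argument of this call.
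\end{itemize}
It follows that $B$ extends the argument $(F,Y)$ of some call in which $(F,Y)$ is final. In that call, both $B\setminus F$ and $\mu$ are perfect matchings of the residual graph. The heads of their arcs have no children in $F$, so they contribute nothing to the overlap. Therefore $\ov(F\cup\mu)=\ov(F)=\ov(B)$, and the recorded branching is optimal by~\eqref{eq:cost}.

\medskip
\noindent\textbf{Time complexity.}
For the purpose of counting, if $\Delta(S\cup\{x\})\cap H'$ is empty in Step~3.2, we regard the pair $(x,S)$ as giving rise to one dummy call. Every call is determined by the following information about the sequence of nested calls that leads to it.
\begin{itemize}
\item The sequence of types of the calls. It has length at most $2d$, so there are fewer than $2\cdot4^d$ possibilities.
\item For each call from Step~3.1, the position of $x$ in $Q$. Since $e>0$ in this step, there are at most $k^d$ possibilities in total.
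\item For each call from Step~3.2, the positions of $x$ and $c$ in their lists. There are at most $k^2\cdot kd\le k^4$ possibilities per call, and at most $k^{4d}$ in total.
\item For each call from Step~3.1, which of the calls from Step~3.2, if any, removes its vertex from $Y$. This determines all the sets $S$. There are at most $(d+1)^d\le k^d$ possibilities.
\end{itemize}
So there are at most $2\cdot4^dk^{6d}$ calls.

In the initial call, we take $\mu=B^P$ in Step~1. Every other call inherits the matching of its caller, from which the edges at the deleted vertices $x\in T'$ and, in the case of Step~3.2, $c\in H'$ are removed. At most one vertex of the new set $H'$ is then uncovered, namely the former partner of $x$. Hence one search for an augmenting path completes Step~1, in time $\Oh(|V|^2)$. The set $Q$ is computed within the same time. A set $\Delta(S\cup\{x\})$ is computed in time $\Oh(k|V|)$, which we charge to one of the calls it produces. The overlap of a recorded branching is computed in time $\Oh(mn)$. By~\eqref{eq:size}, each call thus costs $\Oh(kmn)$. Together with Lemma~\ref{lem:preprocess}, this gives the first bound. The second follows because $d<k$.
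\end{proof}

\section{Hardness results}\label{sec:hardness}

Our reductions first describe a poset and then a matrix that realizes it. An \emph{up-set} of a finite poset $(\Pi,\preceq)$ is a set $R$ such that $u\in R$ and $u\preceq v$ imply $v\in R$. For $v\in\Pi$, let $\up v=\{w\colon v\preceq w\}$.

Take a list of up-sets, with repetitions allowed, that includes $\up v$ for every $v\in\Pi$. Form the matrix with one row for each entry $R$ of the list and one column for each $v\in\Pi$, having a $1$ exactly when $v\in R$. If $u\preceq v$, then the support of column $u$ is contained in that of column $v$. Otherwise, the row $\up u$ shows that it is not. So the inclusion order of the matrix is isomorphic to $\Pi$, and we identify the two. The overlap of a branching $B$ is the sum over all rows $R$ of the \emph{contribution}
\[
\sum_{v\in\Pi}\big(|N_B^-(v)\cap R|-1\big)^+ .
\]

\subsection{The dependence on the width}

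We use an auxiliary problem about permutations. Let $p\ge2$. A \emph{clause} is a nonempty set $\gamma\subseteq[p]\times[p]$ of pairs with distinct first coordinates. A permutation $\sigma$ of $[p]$ \emph{satisfies} $\gamma$ if $\sigma(i)\ge j$ for some $(i,j)\in\gamma$. A family of clauses is \emph{satisfiable} if some permutation satisfies all its members.

\begin{lemma}\label{lem:gadget}
Given $p\ge 2$ and a family $\Gamma$ of clauses, one can construct, in time polynomial in $p+|\Gamma|$, an integer $\kappa$ and a binary matrix $M$ of width $3p+1$ with $\Oh(p^2)$ columns such that $\beta(M)\le\kappa$ if and only if $\Gamma$ is satisfiable.
\end{lemma}

\begin{proof}
The poset $\Pi$ has the elements $a_{i,j}$ and $b_{i,j}$ for $i\in[p]$ and $j\in[p+1]$, the elements $s_j$ for $j\in[p]$, and two further elements $z$ and $c$. The order is generated by $z\prec c$ and the following relations, for all $i,j\in[p]$:
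\[
s_j\prec b_{i,j+1},\qquad b_{i,j}\prec b_{i,j+1},\qquad b_{i,j}\prec a_{i,j+1},\qquad a_{i,j}\prec a_{i,j+1},\qquad a_{i,j}\prec c .
\]
The $3p+1$ elements $a_{i,1}$, $b_{i,1}$, $s_j$, and $z$ are minimal. The $3p+1$ chains $\{a_{i,j}\colon j\in[p+1]\}$, $\{b_{i,j}\colon j\in[p+1]\}$, $\{s_j\}$, and $\{z,c\}$ cover $\Pi$. So the width is $3p+1$. For $j\in[p]$, let
\[
T_j=\{s_j\}\cup\{a_{i,j},b_{i,j}\colon i\in[p]\},\qquad H_j=\{a_{i,j+1},b_{i,j+1}\colon i\in[p]\},
\]
and write $T_{\ge j}=T_j\cup\dots\cup T_p$ and $H_{\ge j}=H_j\cup\dots\cup H_p$. The non-maximal elements are $z$ and the elements of $T_{\ge1}$. Every element above an element of $T_j$ lies in $H_{\ge j}\cup\{c\}$.

Define a function $\tau$ on $\Pi$ by
\[
\tau(a_{i,j})=2j-1,\qquad \tau(b_{i,j})=\tau(s_j)=2j,\qquad \tau(z)=\tau(c)=2p+1 .
\]
It is nondecreasing along the order. Let
\[
\lambda=\binom{p-2}{2}+\sum_{\gamma\in\Gamma}\Big(\sum_{(i,j)\in\gamma}(p-j+1)-1\Big)\ge0
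\qquad\text{and}\qquad \Lambda=\lambda+1 .
\]
The matrix $M$ has $\Lambda$ copies of each of the following \emph{heavy} up-sets:
\begin{itemize}
\item the \emph{clock} set $\{v\colon\tau(v)\ge t\}$, for each $t\in[2p]$;
\item the \emph{lane} $\{a_{i,j},b_{i,j}\colon j\in[p+1]\}\cup\{c\}$, for each $i\in[p]$.
\end{itemize}
In addition, it has the following \emph{light} rows:
\begin{itemize}
\item $\up v$, for each $v\in\Pi$;
\item $R_\gamma=\bigcup_{(i,j)\in\gamma}\up a_{i,j}$, for each $\gamma\in\Gamma$;
\item $R_{\gamma,i,j}=\up z\cup\bigcup_{i'\ne i}\up a_{i',j}$, for each $\gamma\in\Gamma$ and each $(i,j)\in\gamma$.
\end{itemize}
Since $\lambda\le p^2(|\Gamma|+1)$, the construction takes polynomial time.

For a maximal branching $B$, let $\eta(B)$ be the total contribution of the $3p$ heavy up-sets, each counted once. We say that $B$ \emph{encodes} a permutation $\sigma$ of $[p]$ if $c$ is its only center and the children of $c$ are exactly $z,a_{1,\sigma(1)},\dots,a_{p,\sigma(p)}$.

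Every permutation $\sigma$ is encoded by some maximal branching. To see this, give $c$ the required children, and for each $i$ add the arcs $(s_j,b_{i,j+1})$ and $(b_{i,j},a_{i,j+1})$ with $j=\sigma(i)$. For all $i,j\in[p]$ with $j\ne\sigma(i)$, add the arcs $(a_{i,j},a_{i,j+1})$ and $(b_{i,j},b_{i,j+1})$.

\begin{claim}\label{clm:heavy}
Every maximal branching $B$ satisfies $\eta(B)\ge p^2$, with equality if and only if $B$ encodes a permutation.
\end{claim}

\begin{claimproof}
For every vertex that has children, declare one child with the largest value of $\tau$ to be \emph{principal}. Call all other children \emph{spare}. The vertex $z$ must be a child of $c$, and it is the principal one. So all spare vertices lie in $T_{\ge1}$ and have $\tau\le 2p$. The contribution of the clock set with threshold $t$ is the number of spare vertices $y$ with $\tau(y)\ge t$. Hence the clock sets together contribute $\sum_{y\text{ spare}}\tau(y)$.

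Let $n_j$ be the number of spare vertices in $T_{\ge j}$. The principal vertices in $T_{\ge j}$ have distinct parents, and none of these parents is $c$. So the parents lie in $H_{\ge j}$, and
\[
n_j\ge|T_{\ge j}|-|H_{\ge j}|=p-j+1 .
\]
Since $\tau\ge2j-1$ on $T_j$, we obtain
\begin{equation}\label{eq:clock}
\eta(B)\ \ge\ \sum_{y\text{ spare}}\tau(y)\ \ge\ n_1+2(n_2+\dots+n_p)\ \ge\ p^2 .
\end{equation}
If $B$ encodes a permutation, then the clock sets contribute $\sum_{j=1}^p(2j-1)=p^2$ and the lanes contribute nothing. So $\eta(B)=p^2$.

Conversely, suppose that equality holds throughout~\eqref{eq:clock}. Then the lanes contribute nothing, each $T_j$ contains exactly one spare vertex, and this vertex has the form $a_{i,j}$. Moreover, for every $j$, the principal vertices of $T_{\ge j}$ are mapped bijectively onto $H_{\ge j}$. So the principal child of each vertex of $H_j$ lies in $T_j$.

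Let $a_{i,j}$ be spare, and suppose that its parent is not $c$. Then its parent is $a_{i,j'+1}$ for some $j'\ge j$. The principal child of $a_{i,j'+1}$ lies in $T_{j'}$, so it is $a_{i,j'}$ or $b_{i,j'}$. Thus lane $i$ contains two siblings, which contradicts the fact that it contributes nothing. Hence all spare vertices are children of $c$, and $c$ is the only center. For the same reason, no two spare vertices lie in the same lane. Therefore $B$ encodes a permutation.
\end{claimproof}

\begin{claim}\label{clm:light}
If $B$ encodes $\sigma$, then the total contribution of the light rows is $\lambda$ plus the number of clauses of $\Gamma$ that $\sigma$ does not satisfy.
\end{claim}

\begin{claimproof}
Only the children of $c$ matter. The row $\up s_j$ contains those $a_{i,\sigma(i)}$ with $\sigma(i)\ge j+2$, and it does not contain $z$. So it contributes $(p-j-2)^+$, and the sum of these values over $j\in[p]$ is $\binom{p-2}{2}$. Every other row $\up v$ is contained in a lane or in $\{z,c\}$, and so it contributes nothing.

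Fix $\gamma\in\Gamma$, and let $w$ be the number of pairs $(i,j)\in\gamma$ with $\sigma(i)\ge j$. The row $R_\gamma$ contains $w$ children of $c$ and contributes $(w-1)^+$. The row $R_{\gamma,i,j}$ contains $z$ and those $a_{i',\sigma(i')}$ with $i'\ne i$ and $\sigma(i')\ge j$. It contributes $p-j$ if $\sigma(i)\ge j$, and $p-j+1$ otherwise. So the rows associated with $\gamma$ contribute
\[
\sum_{(i,j)\in\gamma}(p-j+1)-w+(w-1)^+ .
\]
Here $-w+(w-1)^+$ equals $-1$ if $\sigma$ satisfies $\gamma$, and $0$ otherwise. Summing over $\Gamma$ proves the claim.
\end{claimproof}

Let $\kappa=\sum_{v\in\max V}|v|+\Lambda p^2+\lambda$. By~\eqref{eq:cost}, $\beta(M)\le\kappa$ if and only if some maximal branching $B$ has $\ov(B)\le\Lambda p^2+\lambda$. If $B$ encodes no permutation, then Claim~\ref{clm:heavy} gives $\ov(B)\ge\Lambda(p^2+1)>\Lambda p^2+\lambda$. If $B$ encodes $\sigma$, then the two claims show that $\ov(B)\le\Lambda p^2+\lambda$ if and only if $\sigma$ satisfies every clause. Since every permutation is encoded by some maximal branching, the lemma follows.
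\end{proof}

In both applications of Lemma~\ref{lem:gadget}, we take $p=tg$ and divide $[p]$ into the \emph{blocks} $I_\ell=\{(\ell-1)g+1,\dots,\ell g\}$ for $\ell\in[t]$. The \emph{block clauses} are the clauses $\{(i,(\ell-1)g+1)\}$ for $\ell\in[t]$ and $i\in I_\ell$. By downward induction on $\ell$, a permutation $\sigma$ satisfies all block clauses if and only if $\sigma(I_\ell)=I_\ell$ for every $\ell$. Such a permutation is the same as a tuple $(\sigma_1,\dots,\sigma_t)$ of permutations of $[g]$, where
\[
\sigma((\ell-1)g+i)=(\ell-1)g+\sigma_\ell(i).
\]

\begin{theorem}\label{thm:tight}
Unless $\mathsf{FPT}=\mathsf{W[1]}$, the MUB problem cannot be solved in time $2^{o(k\log k)}(mn)^{\Oh(1)}$, where $k$ is the width of the input matrix.
\end{theorem}

\begin{proof}
Let $(G,t)$ be an instance of \textsc{Clique}, where $G$ has $N$ vertices and $2\le t\le N$. Let $g$ be the smallest integer with $g!\ge N$. Then $2\le g\le N$ and $g!<gN\le N^2$, so $g\log g=\Oh(\log N)$. Fix a surjection $\varphi$ from the permutations of $[g]$ onto $V(G)$, and let $p=tg$. For $\ell\in[t]$ and a permutation $\pi$ of $[g]$, define the clause
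\[
\gamma_{\ell,\pi}=\big\{\big((\ell-1)g+i,\ (\ell-1)g+\pi(i)+1\big)\colon i\in[g],\ \pi(i)<g\big\}.
\]
A permutation $\sigma$ that preserves the blocks satisfies $\gamma_{\ell,\pi}$ if and only if $\sigma_\ell(i)>\pi(i)$ for some $i$. The values of $\sigma_\ell$ and of $\pi$ have the same sum, so this happens if and only if $\sigma_\ell\ne\pi$.

Let $\Gamma$ consist of the block clauses and of the clauses $\gamma_{\ell,\pi}\cup\gamma_{\ell',\pi'}$, for all $\ell<\ell'$ and all $\pi,\pi'$ such that $\varphi(\pi)$ and $\varphi(\pi')$ are equal or nonadjacent. Then $\sigma$ satisfies all clauses of $\Gamma$ if and only if it preserves the blocks and $\varphi(\sigma_1),\dots,\varphi(\sigma_t)$ are distinct and pairwise adjacent. Hence $\Gamma$ is satisfiable if and only if $G$ has a clique of size $t$. By Lemma~\ref{lem:gadget}, we obtain in time $N^{\Oh(1)}$ an equivalent instance of the decision version of MUB, of width $k=3tg+1$.

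Suppose that MUB is solvable in time $2^{k\log k/\theta(k)}(mn)^{\Oh(1)}$, where $\theta$ is computable, nondecreasing, and unbounded. If $g\ge t$ and $\theta(g)\ge t$, then $k\log k=\Oh(tg\log g)=\Oh(t\log N)$ and $\theta(k)\ge t$. In this case $(G,t)$ is decided in time $N^{\Oh(1)}$, with an exponent independent of $t$. Otherwise $g$, and hence $N\le g!$, is bounded by a computable function of $t$, and we use exhaustive search. So \textsc{Clique} is fixed-parameter tractable, which implies $\mathsf{FPT}=\mathsf{W[1]}$.
\end{proof}

Fortnow and Santhanam~\cite{FS} proved that, unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$, there is no polynomial-time reduction from \textsc{CNF-Satisfiability} to any language whose output length is polynomial in the number of variables. This yields our second hardness result.

\begin{theorem}\label{thm:kernel}
Unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$, the decision version of MUB has no polynomial kernel with respect to the width, or even with respect to the number of columns.
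\end{theorem}

\begin{proof}
Consider a CNF formula with variables $x_1,\dots,x_t$ and no empty clause. Let $g=2$ and $p=2t$. Let $\Gamma$ consist of the block clauses and of the clauses of the formula, in which the literal $x_\ell$ is replaced by the pair $(2\ell,2\ell)$ and the literal $\neg x_\ell$ by the pair $(2\ell-1,2\ell)$. A permutation that preserves the blocks satisfies exactly one of $\sigma(2\ell)\ge2\ell$ and $\sigma(2\ell-1)\ge2\ell$, and the choice can be made independently for each $\ell$. So $\Gamma$ is satisfiable if and only if the formula is. Lemma~\ref{lem:gadget} gives an equivalent instance of MUB with width $6t+1$ and $\Oh(t^2)$ columns. A polynomial kernel would turn it into an equivalent instance of size polynomial in $t$, and the result of~\cite{FS} applies.
\end{proof}

\subsection{The width minus the number of maximal elements}

Finally, we show that the base $k$ in the bound of Theorem~\ref{thm:main} cannot be replaced by a function of $d$, unless $\mathsf{FPT}=\mathsf{W[1]}$.

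\begin{theorem}\label{thm:d}
The decision version of MUB is $\mathsf{W[1]}$-hard with respect to $d=k-q$, even if every chain of the inclusion order has at most two elements.
\end{theorem}

\begin{proof}
We reduce from \textsc{Multicolored Independent Set}. We are given a graph $G$ with $N$ vertices and a partition of $V(G)$ into cliques $V_1,\dots,V_t$, and we are asked for an independent set of size $t$. We may assume that $t\ge2$ and, after adding a universal vertex to each class, that $|V_\ell|\ge2$ for all $\ell$.

The minimal elements of the poset are the vertices of $G$. For each $\ell\in[t]$, there is a set $A_\ell$ of $|V_\ell|-1$ maximal elements, each lying above exactly the vertices of $V_\ell$. One more maximal element $c$ lies above all vertices of $G$. The maximal elements can be matched to distinct minimal elements below them, so $k=N$. Since $q=N-t+1$, we have $d=t-1$.

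The rows are $\up v$ for every element $v$ of the poset, and $\up u\cup\up v$ for every edge $uv$ of $G$. A row of the first kind contains at most one non-maximal element and contributes nothing. The row of an edge contributes $1$ if the ends of the edge are siblings, and $0$ otherwise. By~\eqref{eq:cost}, $\beta(M)\le\sum_{v\in\max V}|v|$ if and only if there is a maximal branching in which no two siblings are adjacent in $G$.

In such a branching, each element of $A_\ell$ has at most one child, because $V_\ell$ is a clique. So $c$ has a child in every class, and its children form an independent set of size $t$. Conversely, given an independent set of size $t$, we make its vertices the children of $c$, and we match the remaining $|V_\ell|-1$ vertices of each class $V_\ell$ to $A_\ell$. This gives a branching of the required kind.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

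We have shown that the MUB problem is solvable in time $2^{\Oh(k\log k)}mn$ on matrices of width $k$, which answers the question of Baghirova, Galby, and Milani\v{c}~\cite{BGM}. The factor $mn$ is the size of the input, and the order of the exponent $k\log k$ is optimal unless $\mathsf{FPT}=\mathsf{W[1]}$. Through the equivalence established in~\cite{HHMRT}, the same bound holds for computing the minimum number of rows in a conflict-free row split. The following questions remain open.
\begin{enumerate}
\item[i)] We have not tried to optimize the constant in the exponent of Theorem~\ref{thm:main}. Can the problem be solved in time $k^{d+o(d)}(mn)^{\Oh(1)}$?
\item[ii)] The posets in Lemma~\ref{lem:gadget} have height linear in their width. What is the best dependence on the width for instances whose height is bounded by a constant?
\item[iii)] Is there a polynomial-time approximation algorithm with a constant ratio, as asked in~\cite{BGM}? Can a ratio arbitrarily close to $1$ be achieved in time $2^{\Oh(k)}(mn)^{\Oh(1)}$?
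\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BGM}
N.~Baghirova, E.~Galby, and M.~Milani\v{c}.
Perfect phylogenies via the Minimum Uncovering Branching problem: efficiently solvable cases.
\emph{IEEE Trans. Comput. Biol. Bioinform.}, 2025. Statement numbers refer to arXiv:2506.18578.

\bibitem{CCMRT}
M.~C\'aceres, M.~Cairo, B.~Mumey, R.~Rizzi, and A.~I.~Tomescu.
Sparsifying, shrinking and splicing for minimum path cover in parameterized linear time.
In \emph{Proc. SODA 2022}. arXiv:2107.05717.

\bibitem{Cygan}
M.~Cygan, F.~V.~Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{Dilworth}
R.~P.~Dilworth.
A decomposition theorem for partially ordered sets.
\emph{Ann. of Math.}, 51:161--166, 1950.

\bibitem{DM}
A.~L.~Dulmage and N.~S.~Mendelsohn.
Coverings of bipartite graphs.
\emph{Canad. J. Math.}, 10:517--534, 1958.

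\bibitem{FS}
L.~Fortnow and R.~Santhanam.
Infeasibility of instance compression and succinct PCPs for NP.
\emph{J. Comput. System Sci.}, 77(1):91--106, 2011.

\bibitem{HR}
I.~Hajirasouliha and B.~J.~Raphael.
Reconstructing mutational history in multiply sampled tumors using perfect phylogeny mixtures.
In \emph{Proc. WABI 2014}.

\bibitem{HHMRT}
A.~Hujdurovi\'c, E.~Husi\'c, M.~Milani\v{c}, R.~Rizzi, and A.~I.~Tomescu.
Perfect phylogenies via branchings in acyclic digraphs and a generalization of Dilworth's theorem.
\emph{ACM Trans. Algorithms}, 14(2), Article 20, 2018.

\bibitem{HKMRT}
A.~Hujdurovi\'c, U.~Ka\v{c}ar, M.~Milani\v{c}, B.~Ries, and A.~I.~Tomescu.
Complexity and algorithms for finding a perfect phylogeny from mixed tumor samples.
\emph{IEEE/ACM Trans. Comput. Biol. Bioinform.}, 15(1):96--108, 2018.

\bibitem{MIPUP}
E.~Husi\'c, X.~Li, A.~Hujdurovi\'c, M.~Mehine, R.~Rizzi, V.~M\"akinen, M.~Milani\v{c}, and A.~I.~Tomescu.
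MIPUP: minimum perfect unmixed phylogenies for multi-sampled tumors via branchings and ILP.
\emph{Bioinformatics}, 35(5):769--777, 2019.

\bibitem{LMS}
D.~Lokshtanov, D.~Marx, and S.~Saurabh.
Slightly superexponential parameterized problems.
\emph{SIAM J. Comput.}, 47(3):675--702, 2018.

\bibitem{MD}
N.~S.~Mendelsohn and A.~L.~Dulmage.
Some generalizations of the problem of distinct representatives.
\emph{Canad. J. Math.}, 10:230--241, 1958.

\bibitem{SW}
W.-H.~Sheu and B.-F.~Wang.
Parameterized complexity for finding a perfect phylogeny from mixed tumor samples.
\emph{SIAM J. Discrete Math.}, 37, 2023.

\bibitem{W1}
On problems exactly as hard as $\mathrm{FPT}=\mathrm{W}[1]$.
Preprint, arXiv:2612.10657, 2026.

\end{thebibliography}

\end{document}
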